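# Ascent of module structures and the exact range of vanishing of Ext

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(R,\mathfrak m)\to S$ be a flat local homomorphism with $R/\mathfrak m\cong S/\mathfrak mS$, and let $M$ be a finitely generated $R$-module. Frankild, Sather-Wagstaff and Wiegand detect a compatible $S$-module structure on $M$ by the modules $\operatorname{Ext}^i_R(S,M)$ with $1\le i\le\dim M$. We show that a failure of ascent at a prime $\mathfrak p$ is visible in some degree at most $\operatorname{depth}M_{\mathfrak p}+\dim R/\mathfrak p$, and that this bound is optimal.

When $R$ is essentially of finite type over a field of cardinality $\aleph_t$ and $S$ is its completion or Henselization, we determine exactly which of the Ext modules vanish and which are finitely generated. For example, if $M$ is Cohen–Macaulay of dimension $d\ge1$, then $\operatorname{Ext}^i_R(\widehat R,M)\ne0$ if and only if $i=\min\{d,t+1\}$. Thus no index can be dropped from the criterion. The method also proves a conjecture of Gruson on polynomial rings.

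## Introduction

Let $\varphi\colon(R,\mathfrak m)\to(S,\mathfrak n)$ be a flat local homomorphism of commutative Noetherian local rings for which $R/\mathfrak m\to S/\mathfrak mS$ is bijective. We say that a finitely generated $R$-module $M$ *ascends* if its $R$-action extends along $\varphi$ to an $S$-action. By the main theorem of Frankild, Sather-Wagstaff and Wiegand [FSW, (2.5)], $M$ ascends if and only if $\operatorname{Ext}^i_R(S,M)$ is finitely generated over $R$ for $i=1,\dots,\dim M$. This list of indices raises three questions: (1) How far can it be shortened for a given $M$? (2) Can any index be discarded in general, and in particular does $\operatorname{Ext}^1$ suffice? (3) Which of the Ext modules are actually nonzero?

The criterion grew out of work of Buchweitz and Flenner [BF] and of Frankild and Sather-Wagstaff [FS] on completeness. Christensen and Sather-Wagstaff [CS] allowed finite generation over $S$ when $R$ is Gorenstein. Anderson and Sather-Wagstaff [AS] assumed only that each Ext module $N$ "satisfies NAK", meaning that $N=0$ or $N\ne\mathfrak mN$. They also computed $\operatorname{Ext}^1_R(\widehat R,R)$ for discrete valuation rings. These refinements keep the whole list of indices, and we know of no earlier example of a noncomplete local ring with $\operatorname{Ext}^1_R(\widehat R,R)=0$.

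In Section 1 we treat question (1). If $\mathfrak p\in\operatorname{Supp}M$ and $R/\mathfrak p$ does not ascend, then $\operatorname{Ext}^i_R(S,M)$ fails to be finitely generated, even over $S$, for some $i$ with $1\le i\le\operatorname{depth}M_{\mathfrak p}+\dim R/\mathfrak p$.

Sections 2 and 3 contain the main work, which is a vanishing theorem in low degrees. Its antecedent is Gruson's result [G, (3.2)] that $\operatorname{Ext}^1_R(K,R)=0$ when $R=k[x,y]_{(x,y)}$, the field $k$ is uncountable, and $K$ is the fraction field. Thorup [T] extended that result to more variables.

In Section 4 we answer questions (2) and (3). Suppose $R$ is essentially of finite type over a field of cardinality $\aleph_t$ and $S$ is Henselian. Main Theorem 4.2 shows that
$$
\operatorname{Ext}^i_R(S,M)\neq0\iff
\big(i\le t\ \text{ and }\ \operatorname H^i_{\mathfrak m}(M)\ne0\big)\quad\text{or}\quad i=t+1\le\dim M .
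$$
It follows that the bounds of Section 1 are attained by every module of positive dimension once the field is large enough. It also follows that each index from $1$ to $d$ is indispensable, already for $S=\widehat R$ and $M=R$ regular of dimension $d$. All results are proved in ZFC.

In Section 5 we prove Gruson's conjecture, recorded in [T], on $\operatorname{Ext}^i(K,k[x_1,\dots,x_n])$.

## 1. Ascent at a prime ideal

In this section $\varphi\colon R\to S$ is as in the Introduction and $M$ is a finitely generated $R$-module. Complexes are indexed cohomologically throughout the paper.

**1.1. Known facts.**

(a) $M$ ascends if and only if $M\to S\otimes_RM$ is bijective. This holds if and only if $R/\mathfrak p$ ascends for every $\mathfrak p\in\operatorname{Supp}M$, and it suffices to test the minimal such primes. In that case $\operatorname{Ext}^i_R(S,M)=0$ for $i>0$. See [FSW, (1.8), (1.13), (2.5)].

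(b) $M$ has a largest ascending submodule $\operatorname V(M)$, and $\operatorname V(M)\cong\operatorname{Hom}_R(S,M)$. Every $R$-linear map from an $S$-module to $M$ has image in $\operatorname V(M)$. See [FSW, (1.5)–(1.7)].

(c) Let $K$ be the Koszul complex on generators of $\mathfrak m$. Then $K\to K\otimes_RS$ is a quasi-isomorphism [FSW, (2.3)]. Hence $\operatorname{Hom}_R(K,-)$ turns the evaluation map $\mathbf R\!\operatorname{Hom}_R(S,M)\to M$ into an isomorphism.

(d) One has $\widehat S=\widehat R$, and evaluation gives an isomorphism $\mathbf R\!\operatorname{Hom}_R(S,\widehat M)\simeq\widehat M$ over $S$. See [AS, (4.1)].

(e) If $C$ is a homologically finite complex over a local ring $A$ and $\mathfrak q$ is a prime, then $\operatorname{depth}C\le\operatorname{depth}C_{\mathfrak q}+\dim A/\mathfrak q$. See [C, §A.6].

**Theorem 1.2.** *Assume that $\operatorname{Ext}^i_R(S,M)$ is finitely generated over $S$ for $1\le i\le n$. Then $R/\mathfrak p$ ascends for every $\mathfrak p\in\operatorname{Supp}M$ with $\operatorname{depth}M_{\mathfrak p}+\dim R/\mathfrak p\le n$.*

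*Proof.* Put $X=\mathbf R\!\operatorname{Hom}_R(S,M)$ and $Y=\tau^{\le n}X$. By (1.1b) and the hypothesis, $Y$ is homologically finite over $S$. By (1.1d), the composite $Y\to X\to M\to\widehat M$ comes from a morphism in the derived category of $S$. It therefore extends to a morphism $\beta\colon\widehat R\otimes_SY\to\widehat M$ over $\widehat R$. Let $C$ be the cone of $\beta$.

The functor $\operatorname{Hom}_R(K,-)$ turns each of the maps $X\to M$, $M\to\widehat M$ and $Y\to\widehat R\otimes_SY$ into an isomorphism. Thus $\operatorname{Hom}_R(K,C)\simeq\operatorname{Hom}_R(K,\tau^{>n}X)$, and so $\operatorname{depth}_{\widehat R}C>n$.

Given $\mathfrak p$ as in the statement, put $j=\operatorname{depth}M_{\mathfrak p}$ and $L=\operatorname{Ext}^j_R(R/\mathfrak p,M)$, so that $L_{\mathfrak p}\ne0$. Let $\mathfrak q$ be a minimal prime of $\mathfrak p\widehat R$. By (1.1e),
$$\operatorname{depth}C_{\mathfrak q}>n-\dim R/\mathfrak p\ge j.$$
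Hence $\operatorname{Ext}^j_R(R/\mathfrak p,C)_{\mathfrak q}=0$, and the map
$$\widehat R\otimes_S\operatorname{Ext}^j_R(R/\mathfrak p,Y)\longrightarrow\widehat L$$
induced by $\beta$ is surjective at $\mathfrak q$. It is the $\widehat R$-linear extension of an $R$-linear map from an $S$-module into $L$. By (1.1b), its image lies in $\widehat R\otimes_R\operatorname V(L)$. Therefore $\operatorname V(L)_{\mathfrak p}\neq0$, and $R/\mathfrak p$ ascends by (1.1a). ∎

For a module $M$ that does not ascend, set
$$\delta(M)=\min\{\operatorname{depth}M_{\mathfrak p}+\dim R/\mathfrak p\ :\ \mathfrak p\in\operatorname{Supp}M,\ R/\mathfrak p\text{ does not ascend}\}.$$
By (1.1a), some minimal prime of $M$ occurs here, so $1\le\delta(M)\le\dim M$.

**Corollary 1.3.** *Assume that $M$ does not ascend.*

1. *$\operatorname{Ext}^i_R(S,M)$ is not finitely generated over $S$ for some $i$ with $1\le i\le\delta(M)$.*
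2. *$\operatorname{Ext}^i_R(S,M)\ne0$ for some $i$ with $1\le i\le\operatorname{depth}(M/\operatorname V(M))$.*

*Proof.* Part (1) restates Theorem 1.2. For (2), put $M'=M/\operatorname V(M)\ne0$. By (1.1a,b), we have $\operatorname{Hom}_R(S,M')=0$, and $\operatorname{Ext}^i_R(S,M)\cong\operatorname{Ext}^i_R(S,M')$ for $i\ge1$. By (1.1c), the complex $\operatorname{Hom}_R(K,\mathbf R\!\operatorname{Hom}_R(S,M'))$ has nonzero cohomology in degree $\operatorname{depth}M'$. So $\mathbf R\!\operatorname{Hom}_R(S,M')$ has nonzero cohomology in that degree or a lower one. ∎

## 2. Generic hyperplane sections

Here we construct the modules on which the induction of Section 3 runs. Write $[n]=\{1,\dots,n\}$. A commutative cube of modules $(M_I)_{I\subseteq[n]}$ has an associated complex, with $\bigoplus_{|I|=j}M_I$ in degree $j$ and the usual alternating differential.

**2.1. Notation and conventions.** Let $B$ be a Noetherian semilocal ring and $X$ a set of indeterminates. We write $B(X)$ for the localization of $B[X]$ at the polynomials whose coefficients generate the unit ideal. This ring is Noetherian [GH] and faithfully flat over $B$, and its maximal ideals are the extensions of those of $B$. The construction is transitive and commutes with passage to module-finite $B$-algebras.

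Let $\mathbf x=x_1,\dots,x_r$ generate an ideal $\mathfrak a$ whose radical is the Jacobson radical of $B$. We call $B$, together with $\mathbf x$, *admissible of dimension $d$* if:

- $B$ and $\operatorname{gr}B=\bigoplus_m\mathfrak a^m/\mathfrak a^{m+1}$ are Cohen–Macaulay;
- every maximal ideal of $B$ has height $d$ and infinite residue field.

In that case $B(X)$ is admissible as well. If the leading form $g^*$ of an element $g\in\mathfrak a$ is a nonzerodivisor of $\operatorname{gr}B$, then $g$ is a nonzerodivisor and $\operatorname{gr}(B/gB)=\operatorname{gr}B/(g^*)$. So $B/gB$ is admissible of dimension $d-1$. By McCoy's theorem, when $d\ge1$ this applies to the element $\sum_j a_jx_j$ of $B(a_1,\dots,a_r)$.

Let $B$ be admissible of dimension $d$, and let $0\le n\le d-1$. For $s\in[n]$ take new indeterminates $a_s=(a_{s1},\dots,a_{sr})$, and put
$$\ell_s=\sum_ja_{sj}x_j,\qquad B_I=B(a_s:s\in I)/(\ell_s:s\in I)\quad\text{for }I\subseteq[n].$$
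Then $B_I$ is admissible of dimension $d-|I|$. Let $C_n(B)$ be the complex of this cube, and set
$$N_n(B)=\operatorname H^n(C_n(B))=B_{[n]}\Big/\sum_{s}\operatorname{im}B_{[n]\setminus\{s\}}.$$
Thus $N_0(B)=B$, and $N_n(B)/gN_n(B)=N_n(B/gB)$ for $g$ as above. For $n\ge1$ write $B'=B_{\{n\}}$. There is an exact sequence of complexes
$$0\to C_{n-1}(B')[-1]\to C_n(B)\to C_{n-1}(B)\to0.\tag{2.1.1}$$

Let $G_s$ be the additive group of vectors $\alpha\in B^r$ with $\sum_j\alpha_jx_j=0$. It acts on the cube by the $B$-algebra automorphisms $a_s\mapsto a_s+\alpha$, and it acts trivially on $B_I$ when $s\notin I$. Put $G=G_1\times\dots\times G_n$.

We first deal with a cube in which no hyperplanes appear.

**Lemma 2.2.** *Let $A$ be a local ring with infinite residue field. Let $b_1,\dots,b_m$ be disjoint finite sets of indeterminates, and put $A_J=A(b_s:s\in J)$.*

1. *For each $A$-module $H$, the complex of the cube $(H\otimes_AA_J)_{J\subseteq[m]}$ is exact in degrees less than $m$.*
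2. *Let $\Omega\subseteq A$ have infinite image in the residue field, and let $f\in A_{[m]}$. Assume that $(\sigma_1-1)\cdots(\sigma_m-1)f=0$ whenever each $\sigma_s$ translates $b_s$ by a vector with entries in $\Omega$. Then $f\in\sum_sA_{[m]\setminus\{s\}}$.*

*Proof.* (1) A given cocycle involves finitely many denominators. Choose a point $\beta$, with coordinates in $A$, at which they all take unit values. Let $A_J^\beta$ be the localization of $A[b_s:s\in J]$ at the maximal ideal determined by $\beta$. The cocycle lies in the cube $(H\otimes A^\beta_J)$, which is a subcube by McCoy's theorem.

The substitutions $b_s\mapsto\beta_s$ are commuting idempotent operators on this subcube. They split it into a direct sum indexed by the subsets $J_0\subseteq[m]$, where the summand for $J_0$ is constant on $\{J:J\supseteq J_0\}$ and zero elsewhere. The complex of that summand is exact unless $J_0=[m]$, and then it is concentrated in degree $m$.

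(2) Take a second copy $\epsilon$ of the indeterminates. Let $\epsilon_J$ be obtained from $\epsilon$ by setting the blocks outside $J$ equal to zero. The numerator of
$$\sum_{J\subseteq[m]}(-1)^{|J|}f(b+\epsilon_J)$$
is a polynomial that vanishes whenever $\epsilon$ is given values in $\Omega$. By Vandermonde's determinant it is zero. Now substitute $\epsilon=\beta-b$, where the denominator of $f$ takes a unit value at $\beta$. The term for $J=\emptyset$ is $f$, and the term for $J$ lies in $A_{[m]\setminus J}$. ∎

**Proposition 2.3.** *Let $B$ be admissible of dimension $d$, and let $1\le n\le d-1$.*

1. *$C_n(B)$ is exact in degrees less than $n$.*
2. *Let $f\in B_{[n]}$ satisfy $(\sigma_1-1)\cdots(\sigma_n-1)f=0$ for all $\sigma_s\in G_s$. If its class $\nu\in N_n(B)$ is $G$-invariant, then $\nu$ is killed by a nonzerodivisor of $B$.*

*Proof.* We begin by organizing the primes of the rings $B_I$. Let $U_I$ be the set of nonmaximal primes of $B_I$. For each $j$ and $I\subseteq J$, the ring $B_J[1/x_j]$ is a localization of the polynomial ring over $B_I[1/x_j]$ in the blocks
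$$b_s=(a_{sl})_{l\ne j},\qquad s\in J\setminus I.$$
Hence $U_J\to U_I$ is flat, and each nonempty fiber has a unique generic point.

For $\mathfrak p\in U_I$ of height $c$, denote this generic point by $\mathfrak p_J$. It has height $c$. If $x_j\notin\mathfrak p$, its local ring is $(B_I)_{\mathfrak p}(b_s:s\in J\setminus I)$.

The prime $\mathfrak p_J$ exists if and only if $c+|J|\le d-1$. The inequality is necessary because $\mathfrak p_J$ is not maximal. Conversely, it gives $\dim B_J/\mathfrak pB_J\ge d-|J|-c\ge1$. So some member of $U_J$ contains the image of $\mathfrak p$, and going-down shows that the fiber is nonempty.

Call a pair $(I,\mathfrak p)$ *primitive* if $\mathfrak p$ does not arise in this way from a proper subset of $I$. Every $\mathfrak q\in U_J$ equals $\mathfrak p_J$ for exactly one primitive pair. Indeed, suppose $\mathfrak q$ arises from both $I$ and $I'$. In the fiber over its contraction to $B_{I\cap I'}$, it gives a prime ideal of a polynomial ring over a field. This ideal can be generated by polynomials in either of two disjoint sets of variables, so it is zero. Thus $\mathfrak q$ arises from $I\cap I'$.

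(1) Since $B_I$ is Cohen–Macaulay, it is resolved by its Cousin complex [Sh]. The term of degree $c$ is
$$\bigoplus_{\operatorname{ht}\mathfrak p=c}H(\mathfrak p),\qquad H(\mathfrak p)=(\operatorname{Coker}\partial^{c-2})_{\mathfrak p}\cong\operatorname H^c_{\mathfrak p}((B_I)_{\mathfrak p}).$$
Delete the last term, the one of degree $d-|I|$. The truncated complexes form a cube: by induction on $c$, the map $B_I\to B_J$ extends to them. The component $H(\mathfrak p)\to H(\mathfrak p_J)$ is the flat base-change map, and all other components vanish because $\operatorname{Coker}\partial^{c-2}$ is supported in height at least $c$.

Let $D$ be the total complex. All the deleted terms have total degree $d$. Therefore $\operatorname H^i(C_n(B))\to\operatorname H^i(D)$ is injective for $i\le d-1$.

Filter $D$ by the subcomplexes $F^cD$ consisting of the terms of Cousin degree at least $c$. Then
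$$F^cD/F^{c+1}D=\bigoplus D(I,\mathfrak p),$$
where the sum is over the primitive pairs with $\operatorname{ht}\mathfrak p=c$. Here $D(I,\mathfrak p)$ has the term $H(\mathfrak p_J)$ in degree $c+|J|$, for each $J\supseteq I$ with $c+|J|\le d-1$.

Thus $D(I,\mathfrak p)$ is a complex as in Lemma 2.2(1), shifted so that its top degree is $n+c$, with the terms above degree $d-1$ deleted. It is exact in degrees less than $\min\{n+c,d-1\}$, and this number is at least $n$. This proves (1).

(2) It suffices to show that $\nu$ vanishes at each minimal prime $\mathfrak p$ of $B$. Choose $x_j\notin\mathfrak p$. Localizing $D$ at $\mathfrak p$ retains precisely the terms $H(\mathfrak q)$ with $\mathfrak q$ lying over $\mathfrak p$. By the exactness just proved, $\operatorname H^n(D_{\mathfrak p})$ has a finite $G$-stable filtration whose $c$th quotient embeds equivariantly in
$$\bigoplus\operatorname H^n(D(I,\mathfrak q)).\tag{2.3.1}$$
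The sum is over the primitive pairs with $\mathfrak q$ of height $c$ lying over $\mathfrak p$.

The Koszul relations on $\mathbf x$ show that $G_s$ induces all translations of $b_s$ by vectors with entries in $x_jB$. For $c=0$, the only primitive pair is $(\emptyset,\mathfrak p)$. The image of $\nu$ in (2.3.1) is then zero by Lemma 2.2(2), applied with $A=B_{\mathfrak p}$ and $\Omega$ the image of $x_jB$.

For $c>0$, each $\mathfrak q$ in (2.3.1) corresponds to a nonzero prime of $\kappa(\mathfrak p)[b_s:s\in I]$. We claim that its $G$-orbit is infinite. A subgroup of finite index in $B$ has infinite image in $B/\mathfrak p$. So if the orbit were finite, this prime would be stable under a Zariski-dense set of translations, which is impossible for a nonzero proper ideal.

Since $G$ permutes the summands of (2.3.1) with infinite orbits, this direct sum has no nonzero invariants for $c>0$. Hence the image of $\nu$ lies in every step of the filtration, and so it is zero. ∎

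In particular, (2.1.1) gives an exact sequence
$$0\to N_{n-1}(B)\to N_{n-1}(B')\to N_n(B)\to0\qquad(1\le n\le d-1).\tag{2.3.2}$$

The case $n=d-1$ of the next result is what allows us to reach the last degree in Section 3.

**Theorem 2.4.** *Let $B$ be admissible of dimension $d$, and let $0\le n\le d-1$. Then $N_n(B)$ is $\mathfrak a$-adically separated.*

*Proof.* Hats denote $\mathfrak a$-adic completion. We first show that $\widehat C_n(B)$ is exact below degree $n$.

Let $B^*$ be the localization of $\operatorname{gr}B$ at $1+(\operatorname{gr}B)_+$, equipped with the degree-one classes of the $x_j$. It is admissible of dimension $d$, and $\operatorname{gr}(B^*_I)=\operatorname{gr}(B_I)$. The natural maps
$$\operatorname{gr}B_I\longrightarrow B_I^*\longrightarrow\widehat{B^*_I}=\prod_m\operatorname{gr}^mB_I$$
exhibit each complex $\operatorname{gr}^mC_n(B)$ as a retract of $C_n(B^*)$. By Proposition 2.3(1), these complexes are exact below degree $n$. The same then holds for each $C_n(B)/\mathfrak a^mC_n(B)$.

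The $\varprojlim^1$ sequence now shows that $\widehat C_n(B)$ is exact below degree $n$ and that $\operatorname H^n(\widehat C_n(B))=\widehat N_n(B)$. Consequently (2.3.2) remains exact after completion.

We prove that $N_n(B)\to\widehat N_n(B)$ is injective by induction on $n$, for all admissible $B$ at once. The case $n=0$ is Krull's intersection theorem. Let $n\ge1$, and let $f\in B_{[n]}$ represent an element $\nu$ of the kernel. In $\widehat B_{[n]}$ we can write $f=\sum_sf_s$, where $f_s$ comes from $\widehat B_{[n]\setminus\{s\}}$.

Since $G_s$ fixes $f_s$, we get $(\sigma_1-1)\cdots(\sigma_n-1)f=0$ for all $\sigma_s\in G_s$. Moreover, for $\sigma\in G_s$,
$$(\sigma-1)f=\sum_{u\ne s}(\sigma-1)f_u.$$
Thus $(\sigma-1)f$ is zero in $\widehat N_{n-1}(B_{\{s\}})$, and by induction it is zero in $N_{n-1}(B_{\{s\}})$. As $N_n(B)$ is a quotient of the latter module, $\sigma\nu=\nu$. Proposition 2.3(2) now yields a nonzerodivisor $g\in B$ with $g\nu=0$.

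The leading forms of the elements of $gB$ generate an ideal of $\operatorname{gr}B$ whose quotient has dimension less than $d$. Since $\operatorname{gr}B$ is Cohen–Macaulay and equidimensional, this ideal contains a homogeneous nonzerodivisor of positive degree. Replacing $g$ by a multiple, we may therefore assume that $\overline B=B/gB$ is admissible of dimension $d-1$.

Counting dimensions shows that $g$ is a nonzerodivisor on $B_I$ for $I\subseteq[n-1]$. So there is an exact sequence
$$0\to\widehat C_{n-1}(B)\xrightarrow{\ g\ }\widehat C_{n-1}(B)\to\widehat C_{n-1}(\overline B)\to0.$$
Its last term is exact below degree $n-1$. Hence $g$ is a nonzerodivisor on $\widehat N_{n-1}(B)$.

By induction and the completed form of (2.3.2), we may regard $N_{n-1}(B)$, $N_{n-1}(B')$ and $\widehat N_{n-1}(B)$ as submodules of $\widehat N_{n-1}(B')$. Lift $\nu$ to $u\in N_{n-1}(B')$. Then $u\in\widehat N_{n-1}(B)$ and $gu\in N_{n-1}(B)$.

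The element $gu$ maps to zero in $\widehat N_{n-1}(\overline B)$. By induction it maps to zero in $N_{n-1}(\overline B)=N_{n-1}(B)/gN_{n-1}(B)$. So $gu=gv$ for some $v\in N_{n-1}(B)$. Cancelling $g$ gives $u=v$, and therefore $\nu=0$. ∎

## 3. Vanishing of Ext

The aim of this section is to show that $\operatorname{Ext}^i_R(R^{\mathrm h},R)$ vanishes for $i<\dim R$ when $R$ is obtained from a Cohen–Macaulay local ring by adjoining enough indeterminates.

**3.1. Derived limits.** For a set $Z$, let $\mathcal M(Z)$ be the set of monomials in the elements of $Z$, directed by divisibility. For an inverse system $\mathcal A$ on $\mathcal M(Z)$, write $\operatorname H^i(Z,\mathcal A)=\varprojlim^i\mathcal A$. This is the cohomology of the complex whose $i$-cochains assign an element of $\mathcal A(w_0)$ to each chain $w_0\mid\dots\mid w_i$. It is unchanged by passage to a cofinal subset. See [J, §§1, 4]. For $Y\subseteq Z$, restriction of cochains is denoted $c\mapsto c|_Y$.

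Given elements $u_\lambda$ ($\lambda\in Z$) of a ring $B$, we regard a $B$-module $N$ as the system with all terms equal to $N$, in which the map from $w\lambda$ to $w$ is multiplication by $u_\lambda$. The standard free resolution of a direct limit of free modules gives
$$\operatorname H^i(Z,N)\cong\operatorname{Ext}^i_B\big(B[u_\lambda^{-1}:\lambda\in Z],N\big).\tag{3.1.1}$$

We also use the following fact, obtained by dimension shifting along a free resolution over $C$.

(3.1.2) *If $C$ is a $B$-algebra and $\operatorname{Ext}^i_B(C,N)=0$ for all $i<h$, then $\operatorname{Ext}^i_B(F,N)=0$ for all $i<h$ and all $C$-modules $F$.*

The next lemma combines two devices. Gluing along a continuous chain is standard in the theory of derived limits; cf. [J]. Choosing an index that a cocycle does not involve is also used, over von Neumann regular rings, by Dai and Hu [DH].

**Lemma 3.2.** *Let $i\ge1$ and $|Z|\ge\aleph_i$, and let $\mathcal A$ be an inverse system on $\mathcal M(Z)$. For each $\lambda\in Z$, let $\mathcal A^\lambda$ be a subsystem of the restriction of $\mathcal A$ to $\mathcal M(Z\setminus\{\lambda\})$. Assume:*

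1. *each element of each $\mathcal A(w)$ lies in $\mathcal A^\lambda(w)$ for all but finitely many $\lambda$;*
2. *$\operatorname H^{i-1}(Y,\mathcal A)=0$ for all $Y\subseteq Z$ with $|Y|\ge\aleph_{i-1}$.*

*Then for each nonzero $c\in\operatorname H^i(Z,\mathcal A)$ there are a subset $Y$ with $|Y|\ge\aleph_{i-1}$, an element $\lambda\in Z\setminus Y$, and a nonzero class $c'\in\operatorname H^i(Y,\mathcal A^\lambda)$ that maps to $c|_Y$.*

*Proof.* Fix a cocycle $z$ representing $c$. Call $Y\subseteq Z$ *closed* if, for each chain in $\mathcal M(Y)$, the finitely many exceptional $\lambda$ for the value of $z$ on that chain belong to $Y$. An infinite subset and its closure have the same cardinality, and an increasing union of closed sets is closed.

Enumerate $Z$ as $\{\lambda_\alpha\}_{\alpha<\kappa}$ with $\kappa=|Z|$, and fix a subset $Y_*$ of cardinality $\aleph_{i-1}$. Let $Y_\alpha$ be the closure of $Y_*\cup\{\lambda_\beta:\beta<\alpha\}$. These sets form a continuous chain with union $Z$, and $\aleph_{i-1}\le|Y_\alpha|<\kappa$.

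Suppose $c|_{Y_\alpha}=0$ for all $\alpha$. We construct compatible cochains $y_\alpha$ on $\mathcal M(Y_\alpha)$ with $\partial y_\alpha=z|_{Y_\alpha}$. Choose $y_0$ arbitrarily subject to this equation, and take unions at limit ordinals. Given $y_\alpha$, choose $y$ with $\partial y=z|_{Y_{\alpha+1}}$. By (2), the cocycle $y|_{Y_\alpha}-y_\alpha$ is zero if $i=1$, and equals some $\partial e$ if $i>1$. In the first case put $y_{\alpha+1}=y$. In the second, extend $e$ by zero and put $y_{\alpha+1}=y-\partial e$. The union of the $y_\alpha$ shows that $c=0$, a contradiction.

So $c|_Y\ne0$ for some $Y=Y_\alpha$. Take any $\lambda\notin Y$. As $Y$ is closed, $z|_Y$ has values in $\mathcal A^\lambda$, and its class is the required $c'$. ∎

**Proposition 3.3.** *Let $B_0$ be a Cohen–Macaulay semilocal ring whose maximal ideals all have height $d\ge1$. Let $x_1,\dots,x_d$ generate an ideal whose radical is the Jacobson radical. Let $t\ge0$ be an integer and $\Lambda$ a set with $|\Lambda|\ge\aleph_t$. Put*
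$$B=B_0(a_{\lambda j}:\lambda\in\Lambda,\ 1\le j\le d),\qquad\ell_\lambda=\sum_ja_{\lambda j}x_j.$$
*If every $\ell_\lambda$ acts bijectively on the $B$-module $F$, and $L$ is a free $B$-module, then $\operatorname{Ext}^i_B(F,L)=0$ for $i<\min\{d,t+1\}$.*

*Proof.* Write $L=B^{(W)}$. The ring $B$ is admissible, since $\operatorname{gr}B$ is a polynomial ring over an Artinian ring. With $u_\lambda=\ell_\lambda$, we claim that
$$\operatorname H^i\big(Z,N_n(B)^{(W)}\big)=0\quad\text{whenever }Z\subseteq\Lambda,\ |Z|\ge\aleph_i\text{ and }n+i\le d-1.\tag{3.3.1}$$
Here $N_n(B)$ is formed with new indeterminates. The proposition follows from the case $n=0$ by (3.1.1) and (3.1.2).

We induct on $i$, for all $n$ and all infinite $\Lambda$ at once. The case $i=0$ follows from Theorem 2.4. Let $i\ge1$, and put $N=N_n(B)^{(W)}$. For $\lambda\in Z$, let $B^\lambda$ be defined like $B$ with the block $a_\lambda$ omitted, and put $N^\lambda=N_n(B^\lambda)^{(W)}$.

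Then $B/\ell_\lambda B=(B^\lambda)'$. Since $n+1\le d-1$, the sequence (2.3.2) gives an exact sequence
$$0\to N^\lambda\to N/\ell_\lambda N\to N_{n+1}(B^\lambda)^{(W)}\to0.\tag{3.3.2}$$
In particular $N^\lambda$ embeds in $N$. An element of $N$ involves only finitely many indeterminates, so condition (1) of Lemma 3.2 holds. Condition (2) holds by induction.

Suppose $0\ne c\in\operatorname H^i(Z,N)$, and take $Y$, $\lambda$ and $c'$ from Lemma 3.2. By (3.1.1), $\ell_\lambda$ acts on $\operatorname H^i(Z,N/\ell_\lambda N)$ both bijectively and as zero, so this group vanishes. Therefore $c'$ maps to zero in $\operatorname H^i(Y,N/\ell_\lambda N)$. By (3.3.2), it comes from $\operatorname H^{i-1}(Y,N_{n+1}(B^\lambda)^{(W)})$, which is zero by induction. This contradicts $c'\ne0$. ∎

**Lemma 3.4.** *Let $(H_p)$ be a family of abelian groups, and for each $p$ let $Z_p$ be a finite subset of $Z$. Define an inverse system, with inclusions as transition maps, by*
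$$\mathcal A(w)=\bigoplus_{p\,:\,\operatorname{supp}w\subseteq Z_p}H_p.$$
*If $|Z|\ge\aleph_i$, then $\operatorname H^i(Z,\mathcal A)=0$.*

*Proof.* We use induction on $i$. For $i=0$, the intersection of the groups $\mathcal A(w)$ is zero because $Z$ is infinite.

For $i\ge1$, let $\mathcal A^\lambda$ be the part of $\mathcal A$ formed by the $H_p$ with $\lambda\notin Z_p$. It is a direct summand of $\mathcal A$ on all of $\mathcal M(Z)$. It vanishes on the cofinal set of multiples of $\lambda$, so $\operatorname H^i(Z,\mathcal A^\lambda)=0$.

Lemma 3.2 applies, with condition (2) supplied by induction. Given $c\ne0$, the class $c'$ that it provides is the restriction of the projection of $c$ to $\operatorname H^i(Z,\mathcal A^\lambda)$. Hence $c'=0$, a contradiction. ∎

**Theorem 3.5.** *Let $R_0$ be a Cohen–Macaulay local ring of dimension $d$, and let $t\ge0$ be an integer. Put $R=R_0(X)$, where $|X|\ge\aleph_t$. If $F$ is any $R^{\mathrm h}$-module and $L$ is a free $R$-module, then*
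$$\operatorname{Ext}^i_R(F,L)=0\qquad\text{for }i<h:=\min\{d,t+1\}.$$

*Proof.* We may assume $d\ge1$. Choose a system of parameters $x_1,\dots,x_d$ of $R_0$. Divide $X$ into blocks $a_\lambda$ ($\lambda\in\Lambda$) of size $d$, and put $\ell_\lambda=\sum_ja_{\lambda j}x_j$. For a finite set $E\subseteq\Lambda$, let
$$T_E=R[z_\lambda:\lambda\in E]/(z_\lambda^2+z_\lambda-\ell_\lambda:\lambda\in E).$$
This algebra is finite étale over $R$, since each $1+4\ell_\lambda$ is a unit. Let $S_E$ be its localization at the maximal ideal $\mathfrak n_E=(\mathfrak m,z_\lambda:\lambda\in E)$. The $S_E$ are pointed étale neighborhoods of $R$, so $R^{\mathrm h}$ is an algebra over $S_\infty=\varinjlim S_E$. By (3.1.2), it suffices to treat $F=S_\infty$.

*Step 1: the primes that ascend to $S_E$.* For $\mathfrak p\in\operatorname{Spec}R$, let $Z_{\mathfrak p}$ be the set of $\lambda$ for which $z^2+z-\ell_\lambda$ has a root in $R/\mathfrak p$. The two roots then differ by a unit. Hence $R/\mathfrak p\to S_E/\mathfrak pS_E$ is bijective if and only if $E\subseteq Z_{\mathfrak p}$.

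Clearly $Z_{\mathfrak m}=\Lambda$. We claim that $Z_{\mathfrak p}$ is finite for $\mathfrak p\ne\mathfrak m$. A finite generating set of $\mathfrak p$ involves only finitely many blocks. For any other $\lambda$, the fraction field of $R/\mathfrak p$ is a rational function field $k_1(a_\lambda)$, and $\ell_\lambda$ is a nonzero linear form over $k_1$. A root of $z^2+z-\ell_\lambda$ would be integral over $k_1[a_\lambda]$ and hence a polynomial. Comparing degrees rules this out.

Let $I$ be the minimal injective resolution of $L$. Write $I^j=\bigoplus_{\mathfrak p}I^j(\mathfrak p)$, where $I^j(\mathfrak p)$ is a sum of copies of the injective hull of $R/\mathfrak p$. Let $\Gamma_E\subseteq I$ be the subcomplex of elements $v$ for which $Rv$ ascends to $S_E$. By (1.1a),
$$\Gamma_E^j=\bigoplus_{\mathfrak p\,:\,E\subseteq Z_{\mathfrak p}}I^j(\mathfrak p).\tag{3.5.1}$$
Sending $v$ to the map $s\mapsto sv$ defines embeddings $\Gamma_E\to\operatorname{Hom}_R(S_E,I)$. They are compatible with enlarging $E$. Let $Q_E$ denote the cokernel.

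*Step 2: $\operatorname H^i(Q_E)=0$ for $i<h$.* We have $Q_\emptyset=0$, so assume $E\ne\emptyset$ and write $T=T_E$. Let $\Sigma$ be the complement of the union of the maximal ideals of $T$ other than $\mathfrak n_E$, and put $B=\Sigma^{-1}T$.

The complex $I_T=\operatorname{Hom}_R(T,I)$ is an injective resolution over $T$ of $\operatorname{Hom}_R(T,L)$. This $T$-module is free, because the trace form identifies $\operatorname{Hom}_R(T,R)$ with $T$. By the structure of injective modules, there is a degreewise split exact sequence
$$0\to I_T'\to I_T\to\Sigma^{-1}I_T\to0,\tag{3.5.2}$$
where $I'_T$ consists of the elements killed by some member of $\Sigma$.

For $g\in\Sigma$, the ring $T/gT$ has no maximal ideal other than the image of $\mathfrak n_E$. So $T/gT=S_E/gS_E$, and by Nakayama's lemma this is a quotient of $R$. It follows that $I_T'$ is a complex of $S_E$-modules, and that evaluation at $1$ embeds it in $\Gamma_E$.

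This embedding is onto. Indeed, let $v\in\Gamma_E$ have annihilator $\mathfrak b$. The kernel of $T\to S_E/\mathfrak bS_E=R/\mathfrak b$ lies in no maximal ideal other than $\mathfrak n_E$, so it meets $\Sigma$ by prime avoidance. Thus the map $y\mapsto yv$ on $T$ belongs to $I'_T$.

Applying $\operatorname{Hom}_T(S_E,-)$ to (3.5.2) therefore gives
$$\operatorname H^i(Q_E)\cong\operatorname{Ext}^i_B(B\otimes_TS_E,L')$$
for a free $B$-module $L'$.

Let $T_0$, $\mathfrak n_0$ and $B_0$ be the analogues of $T$, $\mathfrak n_E$ and $B$ over $R_0(a_\lambda:\lambda\in E)$. Then $B=B_0(a_\mu:\mu\notin E)$, and $B_0$ is Cohen–Macaulay with all maximal ideals of height $d$. By the Chinese remainder theorem, choose $e\in T_0$ with $e\equiv1$ modulo $\mathfrak n_0$ and with image in $(x_1,\dots,x_d)^2B_0$.

The elements $y_j=x_j+e$ generate the same ideal of $B_0$ as the $x_j$. They lie outside $\mathfrak n_0$, so $\sum_ja_{\mu j}y_j$ is a unit of $S_E$ for every $\mu\notin E$. Proposition 3.3, applied to $B_0$ and $y_1,\dots,y_d$, completes Step 2.

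*Step 3: passage to the limit.* Index the exact sequences
$$0\to\Gamma_E\to\operatorname{Hom}_R(S_E,I)\to Q_E\to0$$
by $w\in\mathcal M(\Lambda)$, with $E=\operatorname{supp}w$, and apply $\mathbf R\varprojlim$. Since each $I^j$ is injective, the middle term becomes $\operatorname{Hom}_R(S_\infty,I)$. By Step 2, the right-hand term has no cohomology in degrees below $h$.

For $j<d$ we have $I^j(\mathfrak m)=0$. So (3.5.1), Step 1 and Lemma 3.4 give $\varprojlim^i\Gamma^j_E=0$ for $i\le t$ and $j<d$. Hence the left-hand term also has no cohomology in degrees below $h$. The same is therefore true of $\operatorname{Hom}_R(S_\infty,I)$. ∎

## 4. Rings essentially of finite type

In this section $R$ is a local ring essentially of finite type over a field $k$. Let $t$ be the least integer $t\ge0$ with $|k|\le\aleph_t$, and put $t=\infty$ if there is none. We use the following theorem of Gruson and Jensen [GJ, (7.10)]:

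(∗) *Over a ring of cardinality at most $\aleph_t$, with $t$ finite, every flat module has projective dimension at most $t+1$.*

**Lemma 4.1.** *Assume that $R$ is Cohen–Macaulay of dimension $d$. Then $\operatorname{Ext}^i_R(F,R)=0$ for every $R^{\mathrm h}$-module $F$ and every $i<\min\{d,t+1\}$.*

*Proof.* Suppose first that $k$ is countable. By (3.1.2) and (1.1a,b), it suffices to show that $R/\mathfrak p$ is not Henselian for $\mathfrak p\ne\mathfrak m$. A nonzero element $x$ of the maximal ideal of $R/\mathfrak p$ is transcendental over $k$. Hensel's lemma would provide a $q$th root of $1+x$ for every prime $q\ne\operatorname{char}k$, and this root has degree $q$ over $k(x)$. That is impossible, because the algebraic closure of $k(x)$ in a finitely generated extension field is finite over $k(x)$.

Now let $k$ be uncountable. Adjoin to $k$ a lift of a transcendence basis of the residue field. This does not change $|k|$, and it lets us assume that $R=A_{\mathfrak p}$ with $A$ of finite type over $k$ and $\mathfrak p$ maximal. There are a finitely generated subfield $k_0$, a $k_0$-algebra $A_0$ of finite type, and a maximal ideal $\mathfrak p_0$ such that $A=A_0\otimes_{k_0}k$ and $\mathfrak p=\mathfrak p_0A$. The ring $R_0=(A_0)_{\mathfrak p_0}$ is Cohen–Macaulay of dimension $d$ by flat descent.

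Let $X$ be a transcendence basis of $k$ over $k_0$, so that $|X|=|k|$, and put $R_1=R_0(X)$. The ring $R_1\otimes_{k_0(X)}k$ is a localization of $A$. It is integral over $R_1$, and its closed fiber is the field $A/\mathfrak p$. So it is local and equals $R$. In particular, $R$ is free over $R_1$. Theorem 3.5 now gives
$$\operatorname{Ext}^i_R(R\otimes_{R_1}R_1^{\mathrm h},R)\cong\operatorname{Ext}^i_{R_1}(R_1^{\mathrm h},R)=0\qquad\text{for }i<\min\{d,t+1\}.$$
Since $F$ is a module over $R\otimes_{R_1}R_1^{\mathrm h}$, we finish by (3.1.2). ∎

We can now answer question (3).

**Main Theorem 4.2.** *Let $R$ be essentially of finite type over $k$, and let $t$ be as above. Let $R\to S$ be a flat local homomorphism with $R/\mathfrak m\cong S/\mathfrak mS$ and $S$ Henselian, for example $S=\widehat R$ or $S=R^{\mathrm h}$. Let $M$ be a finitely generated $R$-module.*

1. *For $i\le t$ there is an embedding $\operatorname H^i_{\mathfrak m}(M)\hookrightarrow\operatorname{Ext}^i_R(S,M)$, which is bijective if $\operatorname H^i_{\mathfrak m}(M)$ has finite length. Thus $\operatorname{Ext}^i_R(S,M)$ vanishes if and only if $\operatorname H^i_{\mathfrak m}(M)$ does. It is finitely generated, over $R$ or over $S$, if and only if $\operatorname H^i_{\mathfrak m}(M)$ has finite length.*

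*If $t$ is finite, then in addition:*

2. *$\operatorname{Ext}^{t+1}_R(S,M)$ is zero when $\dim M\le t$, and is not finitely generated over $S$ when $\dim M\ge t+1$.*
3. *$\operatorname{Ext}^i_R(S,M)=0$ for $i>t+1$.*

*Proof.* Part (3) is (∗). For the rest, write $R$ as a quotient of a regular local ring $P$ essentially of finite type over $k$. Let $D=\mathbf R\!\operatorname{Hom}_P(R,P)[\dim P]$ be the normalized dualizing complex. For a finitely generated $R$-module $K$, put
$$\mathcal E^p(K)=\operatorname{Ext}^p_R(S\otimes_RK,D).$$

Suppose $K\ne0$ has dimension $e$. Choose a regular sequence in $\operatorname{Ann}_PK$ such that the quotient $P'$ of $P$ by this sequence has dimension $e$. Then
$$\mathcal E^p(K)\cong\operatorname{Ext}^{e+p}_{P'}(S\otimes_RK,P').$$
The ring $S/(\operatorname{Ann}_RK)S$ is Henselian, so $S\otimes_RK$ is a module over the Henselization of $P'$. Also, $P'$ has injective dimension $e$ over itself. Hence Lemma 4.1, applied to $P'$, gives
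$$\mathcal E^p(K)=0\quad\text{unless}\quad p=0\ \text{ or }\ t+1-e\le p<0.\tag{4.2.1}$$

In particular, $\mathcal E^0$ is exact on modules of dimension at most $t+1$. On modules of finite length it is the Matlis dual $(-)^\vee$, since these modules are unchanged by $S\otimes_R-$. So if $\dim K\le t+1$, the surjections $K\to K/\mathfrak m^sK$ yield an embedding
$$K^\vee=\varinjlim_s\,(K/\mathfrak m^sK)^\vee\hookrightarrow\mathcal E^0(K).\tag{4.2.2}$$
It is bijective if $K$ has finite length.

Put $K_j=\operatorname{Ext}^{-j}_R(M,D)$. By local duality, $K_j^\vee\cong\operatorname H^j_{\mathfrak m}(M)$ and $\dim K_j\le j$; see [BH, §3.5]. Biduality and adjointness give
$$\mathbf R\!\operatorname{Hom}_R(S,M)\simeq\mathbf R\!\operatorname{Hom}_R\big(S\otimes_R\mathbf R\!\operatorname{Hom}_R(M,D),D\big),$$
and hence a spectral sequence
$$E_2^{p,j}=\mathcal E^p(K_j)\Longrightarrow\operatorname{Ext}^{p+j}_R(S,M).$$
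By (4.2.1), a nonzero term with $p\ne0$ has $p<0$, $p+j\ge t+1$ and $j\ge t+2$. Therefore
$$\operatorname{Ext}^i_R(S,M)\cong\mathcal E^0(K_i)$$
for all $i\le t$. If $\dim M\le t+1$, this holds for every $i$.

A finitely generated $S$-module has no $\mathfrak m$-power torsion $R$-submodule of infinite length. So (4.2.2) proves (1). It also proves (2) when $\dim M\le t+1$, because the top local cohomology of a module of positive dimension has infinite length.

If $\dim M>t+1$, choose $\mathfrak p\in\operatorname{Supp}M$ with $\dim R/\mathfrak p=t+1$. By (3), the module $\operatorname{Ext}^{t+1}_R(S,M)$ surjects onto $\operatorname{Ext}^{t+1}_R(S,M/\mathfrak pM)$. The latter is not finitely generated over $S$, by the case already treated. ∎

**Corollary 4.3.** *In the setting of Theorem 4.2, assume $\dim M>0$.*

1. *The least $i$ for which $\operatorname{Ext}^i_R(S,M)$ is not finitely generated is $\min\{\delta(M),t+1\}$.*
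2. *The least $i\ge1$ for which $\operatorname{Ext}^i_R(S,M)\neq0$ is $\min\{\operatorname{depth}(M/\operatorname V(M)),t+1\}$.*

*In particular, both bounds in Corollary 1.3 are attained whenever $t+1\ge\dim M$.*

*Proof.* Theorem 4.2 with $i=0$ shows that $\operatorname V(-)=\operatorname H^0_{\mathfrak m}(-)$. So $R/\mathfrak p$ ascends only for $\mathfrak p=\mathfrak m$. By Grothendieck's finiteness theorem [BS, (9.5.2)], $\delta(M)$ is then the least $i$ for which $\operatorname H^i_{\mathfrak m}(M)$ has infinite length. Also, $\operatorname{depth}(M/\operatorname V(M))$ is the least $i\ge1$ with $\operatorname H^i_{\mathfrak m}(M)\ne0$. Both numbers are at most $\dim M$. Now apply Theorem 4.2. ∎

**Corollary 4.4.** *In the setting of Theorem 4.2, let $M$ be Cohen–Macaulay of dimension $d\ge1$. Then $\operatorname{Ext}^i_R(S,M)\ne0$ if and only if $i=\min\{d,t+1\}$.* ∎

The first of the following examples answers question (2).

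**Example 4.5.** Let $1\le j\le d$, let $k$ be a field of cardinality $\aleph_{j-1}$, and put $R=k[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$. Then $R$ is not complete, yet
$$\operatorname{Ext}^i_R(\widehat R,R)=0\qquad\text{for every }i\ne j.$$
The same holds with $R^{\mathrm h}$ in place of $\widehat R$. Thus the criteria of [FS], [FSW] and [AS] all become false if any one index is removed from the list $1,\dots,\dim M$. This is so even for excellent regular local rings.

**Example 4.6.** For $R=\mathbb C[x,y]_{(x,y)}$ we have $\operatorname{Ext}^1_R(\widehat R,R)=0$. For $R=\mathbb C[x,y,z]_{(x,y,z)}$, the module $\operatorname{Ext}^2_R(\widehat R,R)$ is nonzero if and only if the continuum hypothesis holds.

The next example shows that the hypotheses in Section 1 cannot be relaxed in the obvious ways.

**Example 4.7.** Let $R=\mathbb C[x,y]_{(x,y)}$ and $S=\widehat R$. Theorem 4.2 gives $\operatorname{Ext}^1_R(S,\mathfrak m)\cong\mathbb C$, while $\operatorname V(\mathfrak m)=0$ and $\operatorname{depth}\mathfrak m=1$. So "nonzero" cannot be replaced by "not finitely generated" in Corollary 1.3(2).

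The module $M=\mathfrak m\oplus R/xR$ has $\delta(M)=1$. Its $\operatorname{Ext}^1_R(S,M)$ has $\mathbb C$ as a direct summand, and so satisfies NAK. Hence the NAK condition of [AS] cannot replace finite generation in Theorem 1.2.

**Remark 4.8.** Theorem 4.2(1) also holds for $R=R_0(X)$, where $t$ is an integer, $|X|\ge\aleph_t$, and $R_0$ is any quotient of a Gorenstein local ring $P_0$. This includes rings of mixed characteristic. In the proof take $P=P_0(X)$. The regular sequence defining $P'$ involves only finitely many indeterminates, so Theorem 3.5 applies to $P'$ in place of Lemma 4.1.

When $R$ is itself Henselian and $S=\widehat R$, the bounds of Section 1 still hold, but we do not determine the exact degrees.

## 5. A conjecture of Gruson

Lemma 3.2 also settles the following statement, which Gruson conjectured; see [T, §1]. Thorup [T] proved the case $i=1$. Nakamura [N] obtained further partial results, and showed that $\operatorname{Ext}^i_A(K,A)\ne0$ for at least one $i$. We use this last fact.

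**Theorem 5.1.** *Let $A=k[x_1,\dots,x_n]$ have fraction field $K$, and define $t$ from $k$ as in Section 4. Then $\operatorname{Ext}^i_A(K,A)\ne0$ if and only if $i=\min\{n,t+1\}$.*

*Proof.* The modules vanish for $i>\min\{n,t+1\}$, by (∗) and because $A$ has global dimension $n$. In view of Nakamura's theorem, it remains to prove vanishing for $i<\min\{n,t+1\}$. This is clear for $i=0$, so assume that $k$ is uncountable.

Let $(a_\lambda)_{\lambda\in\Lambda}$ be a transcendence basis of $k$ over its prime field $k_0$, and put $k_\Lambda=k_0(a_\lambda:\lambda\in\Lambda)$. We claim that
$$\operatorname H^i(Z,N)=0\quad\text{if }N\text{ is free over }k_\Lambda[x_1,\dots,x_m],\ \ m>i,\ \ Z\subseteq\Lambda,\ \ |Z|\ge\aleph_i,$$
where $u_\lambda=\prod_{j\le m}(x_j-a_\lambda)$. Since $A$ is free over $k_\Lambda[x_1,\dots,x_n]$, the theorem follows from this claim by flat base change, (3.1.1) and (3.1.2).

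We induct on $i$, for all $m$ and $\Lambda$ at once. The case $i=0$ is clear. Let $i\ge1$. Put $k^\lambda=k_{\Lambda\setminus\{\lambda\}}$, and let $N^\lambda$ be the $k^\lambda[x_1,\dots,x_m]$-span of a fixed basis of $N$. Then Lemma 3.2 applies. There is an exact sequence
$$0\to N^\lambda\to N/(x_m-a_\lambda)N\to Q\to0.$$
Here $Q$ is a direct sum of copies of $(k_\Lambda/k^\lambda[a_\lambda])\otimes_{k^\lambda}k^\lambda[x_1,\dots,x_{m-1}]$, so it is free over $k^\lambda[x_1,\dots,x_{m-1}]$.

Let $Y\subseteq Z\setminus\{\lambda\}$ have cardinality at least $\aleph_{i-1}$. By induction, $\operatorname H^j(Y,Q)=0$ for $j\le i-1$ when it is computed with the elements $\prod_{l<m}(x_l-a_\mu)$, $\mu\in Y$. These elements divide the $u_\mu$. By (3.1.1) and (3.1.2), the same vanishing holds when it is computed with the $u_\mu$.

Finally, $\operatorname H^i(Z,N/(x_m-a_\lambda)N)=0$, because $u_\lambda$ kills this quotient. So the class $c'$ that Lemma 3.2 attaches to a nonzero element of $\operatorname H^i(Z,N)$ comes from $\operatorname H^{i-1}(Y,Q)=0$. This contradiction proves the claim. ∎

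## References

[AS] B. J. Anderson and S. Sather-Wagstaff, *NAK for Ext and ascent of module structures*, Proc. Amer. Math. Soc. 142 (2014); arXiv:1201.3039.

[BS] M. Brodmann and R. Y. Sharp, *Local cohomology*, Cambridge University Press, 1998.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay rings*, revised edition, Cambridge University Press, 1998.

[BF] R.-O. Buchweitz and H. Flenner, *Power series rings and projectivity*, Manuscripta Math. 119 (2006), 107–114.

[C] L. W. Christensen, *Gorenstein dimensions*, Lecture Notes in Math. 1747, Springer, 2000.

[CS] L. W. Christensen and S. Sather-Wagstaff, *Transfer of Gorenstein dimensions along ring homomorphisms*, J. Pure Appl. Algebra 214 (2010), 982–989.

[DH] G. Dai and J. Hu, *Gorenstein and Ding injectivity over coherent rings*, arXiv:2611.29347.

[FS] A. J. Frankild and S. Sather-Wagstaff, *Detecting completeness from Ext-vanishing*, Proc. Amer. Math. Soc. 136 (2008), 2303–2312.

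[FSW] A. J. Frankild, S. Sather-Wagstaff and R. Wiegand, *Ascent of module structures, vanishing of Ext, and extended modules*, Michigan Math. J. 57 (2008); arXiv:0707.4197.

[GH] R. Gilmer and W. Heinzer, *The Noetherian property for quotient rings of infinite polynomial rings*, Proc. Amer. Math. Soc. 76 (1979), 1–7.

[G] L. Gruson, *Dimension homologique des modules plats sur un anneau commutatif noethérien*, Symposia Mathematica XI, Academic Press, 1973, 243–254.

[GJ] L. Gruson and C. U. Jensen, *Dimensions cohomologiques reliées aux foncteurs $\varprojlim^{(i)}$*, Lecture Notes in Math. 867, Springer, 1981, 234–294.

[J] C. U. Jensen, *Les foncteurs dérivés de $\varprojlim$ et leurs applications en théorie des modules*, Lecture Notes in Math. 254, Springer, 1972.

[N] T. Nakamura, *Cosupports and minimal pure-injective resolutions of affine rings*, arXiv:1801.04476.

[Sh] R. Y. Sharp, *The Cousin complex for a module over a commutative Noetherian ring*, Math. Z. 112 (1969), 340–356.

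[T] A. Thorup, *Completeness of the ring of polynomials*, arXiv:1312.5509.
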